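\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tM}{\tilde{M}}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Cok}{Cok}
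\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Blowing-ups and wall-crossing terms]
{Blowing-ups of moduli of sheaves and the vanishing of wall-crossing terms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamada connected the moduli schemes of rank-two semistable sheaves on a surface $X$, for polarizations on the two sides of an arbitrary wall, by a sequence of blowing-ups. She deduced that certain wall-crossing terms of the Donaldson polynomial vanish. We give short proofs of both results. The vanishing comes from a lemma on cycles in a relative hyperplane and a dimension count. For large $c_2$ it holds whenever $p_g(X)>0$, for every wall meeting a given compact set of polarizations.
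\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ is a nonsingular complex projective surface. For an ample line bundle $H$ we write $M_H=M_H(c_1,c_2)$ for the moduli scheme of $H$-semistable sheaves of rank two with Chern classes $(c_1,c_2)\in\Pic(X)\times\ZZ$. Suppose that $H_-$ and $H_+$ lie in neighboring chambers, separated by a wall $W$. In \cite{Y1}, Yamada joined $M_{H_-}$ to $M_{H_+}$ by blowing-ups and blowing-downs, and used their exceptional divisors to compare the two Donaldson polynomials. The purpose of this article is to prove her results in a simpler way.

The article is organized as follows. Section \ref{s:back} recalls from \cite{EG} that the passage through $W$ breaks into finitely many steps. In each step a moduli scheme $M_-$ loses a set $P_-$ of extensions of a rank-one sheaf $G$ by a rank-one sheaf $F$, and the next moduli scheme $M_+$ gains a set $P_+$ of extensions of $F$ by $G$. Section \ref{s:centers} gives these sets their natural scheme structures. In Section \ref{s:elem} we prove the first result, which is \cite[Proposition 4.9]{Y1}.

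\begin{thm}\label{t:blowup}
The elementary transform identifies the blowing-up of $M_-$ along $P_-$ with the blowing-up of $M_+$ along $P_+$. Thus, with no assumption on $W$, the schemes $M_{H_-}$ and $M_{H_+}$ are connected by finitely many pairs of blowing-ups
\[ M_-\overset{\phi_-}{\longleftarrow}\tM\overset{\phi_+}{\longrightarrow}M_+ . \]
\end{thm}

Now let $c_1=0$. In Section \ref{s:mu} we recall the polynomial $\gamma_H$ on $\NS(X)$, the algebro-geometric version of the Donaldson polynomial. The numerical types $\ff=(f,m,n)$ of the pairs $(F,G)$ form a finite set $A^+(W)$. The exceptional divisor of type $\ff$ contributes a term $C(c_2,\ff)$ to $\gamma_{H_+}-\gamma_{H_-}$. Sections \ref{s:hyper} and \ref{s:vanish} prove the second result.

\begin{thm}\label{t:vanish}
Suppose that $p_g(X)>0$, and let $\cS$ be a compact subset of the ample cone. There is a constant $d_0(\cS)$ such that, if $c_2\geq d_0(\cS)$ and the wall $W$ of type $(0,c_2)$ meets $\cS$, then
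\[ C(c_2,\ff)=0\quad\text{for every }\ff\in A^+(W), \]
and $\gamma_{H_+}=\gamma_{H_-}$.
\end{thm}

This contains \cite[Proposition 0.1]{Y1}, where $W$ is likewise understood to meet $\cS$. That proposition has four more hypotheses: $q(X)=0$; there is a nonsingular canonical curve; the dimensions of $\Ext^1(F,G)$ and $\Ext^1(G,F)$ are locally constant; and $-f^2>(4/3)c_2+d_1\sqrt{c_2}+d_2$ for suitable constants $d_1$ and $d_2$. None of them is needed here.

The idea is as follows. The term $C(c_2,\ff)$ is a multiple of the integral of $(\mu_+^d-\mu_-^d)/(\mu_+-\mu_-)$ over a cycle $z$ on a fiber product of $P_-$ and $P_+$. Here $d$ is the expected dimension of the moduli scheme, and $\mu_\pm$ is a divisor class on $P_\pm$. A holomorphic two-form confines $z$ to a relative hyperplane, whose class is proportional to $\mu_+-\mu_-$. This forces $z$ to be divisible by that class. The denominator cancels, and $\mu_\pm^d$ integrate to zero because $\dim P_\pm<d$.

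We turn to earlier work. Matsuki--Wentworth \cite{MW} treated the change of polarization by variation of GIT quotients. Ellingsrud--G\"ottsche \cite{EG} and Friedman--Qin \cite{FQ} used elementary transforms, under assumptions which make the centers nonsingular. Yamada removed these assumptions in \cite{Y1} and treated higher rank in \cite{Y2}. For simply connected $X$ with $p_g>0$ and large $c_2$, the equality $\gamma_{H_+}=\gamma_{H_-}$ follows from gauge theory \cite{Do} and Li's comparison theorem \cite{Li}. Mochizuki \cite{Mo} proved the independence of the polarization algebraically, and in much greater generality, by virtual localization on master spaces; see also Joyce \cite{Jo}. The proof below uses neither gauge theory nor virtual classes. Its intersection theory is contained in the first three chapters of \cite{Fu}.

Several ideas are taken from \cite{Y1}, although no result of that paper is used. They are the reading of the new extension class as an obstruction, the vanishing of the product of the two extension classes, the resulting incidence relation, and the estimate of its degeneracy along a canonical curve. The simplification lies in two places. First, Proposition \ref{p:key} obtains all the local properties of the elementary transform in one short argument, in place of most of Sections 3 and 4 and of Lemma 8.1 of \cite{Y1}. Second, the divisibility of $z$ replaces the auxiliary hyperplane sections, the inductions on Hilbert schemes and the Segre class computation in Sections 7 and 8 of \cite{Y1}. The lemma behind this divisibility is an elementary relative of Cayley's trick for Chow groups \cite[Theorem 3.1]{Ji}.

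\begin{notation}
Schemes are of finite type over $\CC$, and points are closed. We write $X_S=X\times S$ and $\pi:X_S\to S$ for the projection. For a sheaf $\cE$ on $X_S$, its fiber over $s\in S$ is $\cE_s$, and its restriction over $D\subset S$ is $\cE|_D$. Evident pull-backs are omitted. $\PP(\cA)$ parametrizes invertible quotients of $\cA$. The dimensions of $\Hom$ and $\Ext^i$ are $\hom$ and $\ext^i$.
\end{notation}

\section{Background materials}\label{s:back}

A class $f\in\Num(X)$ with $f\equiv c_1 \bmod 2$ and $0<-f^2\leq 4c_2-c_1^2$ defines the \emph{wall} $W^f=\{x\in\Amp(X)\mid x\cdot f=0\}$, provided that this set is nonempty. \emph{Chambers} are the connected components of the complement of all walls. Fix $H_\pm$ and $W$ as in the Introduction.

\begin{defn}
$A^+(W)$ is the set of $\ff=(f,m,n)\in\Num(X)\times\ZZ_{\geq0}^2$ such that $f$ defines $W$, $f\cdot H_+>0$ and $m+n=c_2+(f^2-c_1^2)/4$. For such $\ff$ put
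\[ T=T^{\ff}=\Pic^{(c_1+f)/2}(X)\times\Hilb^m(X)\times\Hilb^n(X), \]
where the superscript of $\Pic$ is a numerical class. We identify a point $(L,Z_1,Z_2)$ of $T$ with the pair
\[ F=L\otimes I_{Z_1},\qquad G=c_1\otimes L^{-1}\otimes I_{Z_2}. \]
\end{defn}

The scheme $T$ is projective and nonsingular, of dimension $q(X)+2(m+n)$ \cite{Fo}. It carries a universal pair $(\cF_0,\cG_0)$, since $\Pic(X)\times\Hilb(X)$ is the fine moduli scheme of torsion-free sheaves of rank one. As $f\neq0$ is orthogonal to an ample class, neither $f$ nor $-f$ is effective. Hence
\begin{equation}\label{e:hom}
\Hom(F,G)=\Hom(G,F)=0,\qquad \Hom(F,F)=\Hom(G,G)=\CC .
\end{equation}

Choose an ample $H$ lying on $W$ and on no other wall. Replacing $H_+$ by a multiple, assume that $H_+-H_-$ is effective, and let $\Delta$ be a large multiple of it. For $a\in[0,1]$, \emph{$a$-stability} is defined like Gieseker stability, by means of the polynomial
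\[ \chi_a(U)(l)=\bigl[(1-a)\chi(U(lH-\Delta))+a\chi(U(lH+\Delta))\bigr]/\rk U . \]
For each $\ff$ there is exactly one $a\in(0,1)$ with $\chi_a(F)=\chi_a(G)$. This partitions $A^+(W)$ into subsets $A^+(a)$, and $a$ is a \emph{miniwall} if $A^+(a)\neq\emptyset$.

A \emph{family} over $S$ will mean an $S$-flat sheaf on $X_S$ whose fibers are torsion-free of rank two with second Chern class $c_2$, and whose determinant is $c_1$ up to a line bundle from $S$. We start from the same known facts as \cite{Y1}. They are found in \cite[Section 3]{EG}, especially Lemmas 3.10 and 3.11 and Proposition 3.14; the moduli schemes are constructed in \cite{Yo}.

\begin{fact}\label{f:EG}
\textup{(i)} The $a$-semistable sheaves of type $(c_1,c_2)$ have a projective coarse moduli scheme $M_a$, a good quotient of a subscheme of a Quot-scheme. It changes only at miniwalls, and $M_0=M_{H_-}$, $M_1=M_{H_+}$. On the stable locus a universal family exists \'etale locally, and two families of stable sheaves with the same classifying morphism differ by a line bundle from the base.

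\textup{(ii)} Let $a$ be a miniwall and let $a_-<a<a_+$ be close to $a$. A sheaf of type $(c_1,c_2)$ is $a_-$-semistable and not $a_+$-semistable if and only if it is a nontrivial extension $0\to F\to U\to G\to0$ with $(F,G)\in T^{\ff}$ for some $\ff\in A^+(a)$. It is then $a_-$-stable and $a$-semistable. The same holds after exchanging $a_-$ with $a_+$ and $F$ with $G$.

\textup{(iii)} The complements of these two loci in $M_{a_-}$ and $M_{a_+}$ are the same scheme, the moduli scheme of sheaves semistable for both parameters.
\end{fact}

We fix a miniwall $a$ and write $M_\pm=M_{a_\pm}$.

\section{Subschemes consisting of nontrivial extensions}\label{s:centers}

In this section we realize $P_\pm$ as projectivizations of coherent sheaves on $T$. We need a standard lemma.

\begin{lem}\label{l:hom}
Let $\cE$ and $\cE'$ be coherent sheaves on $X_S$, with $\cE'$ flat over $S$. If $\Hom(\cE_s,\cE'_s)=0$ for all $s\in S$, then $\Hom(\cE,\cE')=0$.
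\end{lem}

\begin{proof}
By flatness, $\mm_s^k\cE'/\mm_s^{k+1}\cE'$ is a direct sum of copies of $\cE'_s$. By induction, the image of any homomorphism lies in $\mm_s^k\cE'$ for all $k$ and $s$. It is zero by Krull's intersection theorem.
\end{proof}

An \emph{extension of type $\ff$} over $S$ is an exact sequence
\[ 0\longrightarrow\cF\longrightarrow\cU\longrightarrow\cG\longrightarrow0 \]
of $S$-flat sheaves in which $\cU$ is a family, $(\cF_s,\cG_s)\in T^{\ff}$ for all $s$, and no fiber splits. It determines a morphism $S\to T$, under which $\cF$ and $\cG$ are the pull-backs of $\cF_0$ and $\cG_0$ up to line bundles from $S$.

By \eqref{e:hom}, $R\pi_*R\mathcal{H}om(\cG_0,\cF_0)$ is represented by a complex $V^1\to V^2$ of vector bundles on $T$, in degrees one and two. Let $\cA_-$ be the cokernel of the dual map. For every $T$-scheme $S$ and every line bundle $N$ on $S$, base change gives
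\[ \Ext^1_{X_S}(\cG_0,\cF_0\otimes N)=\Hom_S(\cA_-\otimes\cO_S,N). \]
Extensions with no split fiber correspond to surjections. Therefore $P_-^{\ff}:=\PP(\cA_-)$ represents the extensions of type $\ff$, up to isomorphism and twisting by line bundles from the base (cf.\ \cite{La}). Exchanging $F$ and $G$, we define $P_+^{\ff}=\PP(\cA_+)$. The two universal extensions are
\begin{equation}\label{e:univ}
\begin{gathered}
0\longrightarrow\cF_0\otimes\cO_-(1)\longrightarrow\mathcal V_-\longrightarrow\cG_0\longrightarrow0,\\
0\longrightarrow\cG_0\otimes\cO_+(1)\longrightarrow\mathcal V_+\longrightarrow\cF_0\longrightarrow0 .
\end{gathered}
\end{equation}
Put $P_\pm=\coprod_{\ff\in A^+(a)}P_\pm^{\ff}$. By Fact \ref{f:EG}, $\mathcal V_\pm$ defines a morphism from $P_\pm$ to the stable locus of $M_\pm$.

\begin{lem}\label{l:center}
The morphism $P_-\to M_-$ is a closed immersion. The classifying morphism of a family $\cU$ of $a_-$-semistable sheaves factors through $P_-^{\ff}$ if and only if $\cU$ is the middle term of an extension of type $\ff$. The symmetric statements hold for $P_+$.
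\end{lem}

\begin{proof}
Suppose that $\cU$ is the middle term of two extensions of types $\ff,\ff'\in A^+(a)$, with subsheaves $\cF,\cF'$ and quotients $\cG,\cG'$. Since $(f+f')\cdot H_+>0$, we have $\Hom(\cF_s,\cG'_s)=0$. Lemma \ref{l:hom} gives $\cF\subset\cF'$, and by symmetry $\cF=\cF'$. Together with Fact \ref{f:EG} (i), this shows that $P_-\to M_-$ is a monomorphism, with the stated $S$-valued points. A proper monomorphism is a closed immersion.
\end{proof}

\begin{rem}
The center in \cite{Y1} is defined by the relative Quot-scheme of quotients $U\to G'$ with the rank and Chern classes of $G$. This is the same subscheme. Indeed, the kernel has the same $\chi_a$ as the $a$-semistable sheaf $U$, so it is saturated and $G'$ is torsion-free. The extension is nontrivial because $U$ is $a_-$-semistable.
\end{rem}

\section{Elementary transforms connecting $M_-$ with $M_+$}\label{s:elem}

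Let $\cU$ be a family of $a_-$-semistable sheaves over $S$. Assume that the scheme-theoretic inverse image $D\subset S$ of $P_-$ is an effective Cartier divisor. Lemma \ref{l:center} gives an extension
\begin{equation}\label{e:minus}
0\longrightarrow\cF\longrightarrow\cU|_D\longrightarrow\cG\longrightarrow0 .
\end{equation}
The \emph{elementary transform} of $\cU$ is $\cW=\Ker(\cU\to\cG)$. It is $S$-flat, because $\cG$ has Tor-dimension at most one over $S$, and $\det\cW=(\det\cU)(-D)$. The inclusions $\cW(-D)\subset\cU(-D)\subset\cW$ give an exact sequence
\begin{equation}\label{e:plus}
0\longrightarrow\cG(-D)\longrightarrow\cW|_D\longrightarrow\cF\longrightarrow0 .
\end{equation}
For $s\in D$ put $F=\cF_s$ and $G=\cG_s$. Let $e_-\in\Ext^1(G,F)$ and $e_+\in\Ext^1(F,G)$ be the classes of the fibers of \eqref{e:minus} and \eqref{e:plus} at $s$; the latter is defined up to a nonzero scalar.

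\begin{prop}\label{p:key}
\textup{(i)} For every $s\in D$ we have $e_+\neq0$, and $e_+\circ e_-=0$ in $\Ext^2(G,G)$.

\textup{(ii)} $\cW$ is a family of $a_+$-semistable sheaves, and the inverse image of $P_+$ under its classifying morphism is $D$, as a scheme.
\end{prop}

\begin{proof}
The statements are local, so let $S$ be affine and let $t$ be an equation of $D$.

(i) Let $\mm$ be the ideal of $s$, and let $D'\supset D$ be the square-zero thickening defined by $t\mm$. Given an extension $0\to G\to\cG'\to\cG\to0$ of $\cO_{X_S}$-modules, multiplication by $t$ on $\cG'$ induces a map $G=\cG/\mm\cG\to G$. Call the extension a \emph{lifting} if this map is the identity. By the local criterion of flatness, liftings are exactly the flat extensions of $\cG$ to $X_{D'}$. Since $T$ is nonsingular, $D\to T$ extends to $D'$. So, after shrinking $S$ around $s$, there is a lifting $\eta\in\Ext^1_{X_S}(\cG,G)$. Adding to $\eta$ a class pulled back from $\Ext^1_X(G,G)$ gives another lifting, because $t$ acts as zero on such an extension.

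As $\cU$ and $\cW$ are $S$-flat, we have
\[ \Ext^1_{X_S}(\cU,G)=\Ext^1_X(\cU_s,G),\qquad \Ext^1_{X_S}(\cW,G)=\Ext^1_X(\cW_s,G). \]
Let $u\in\Ext^1_X(\cU_s,G)$ be the pull-back of $\eta$ by $\cU\to\cG$. Let $o\in\Ext^1_X(F,G)$ be its image in the exact sequence
\[ \Ext^1_X(G,G)\to\Ext^1_X(\cU_s,G)\to\Ext^1_X(F,G)\xrightarrow{\ \circ\, e_-\ }\Ext^2_X(G,G). \]
Then $o\circ e_-=0$. It suffices to show that $o$ is nonzero and is a multiple of $e_+$.

If $o=0$, then $u$ comes from $\Ext^1_X(G,G)$, and we can change the lifting so that $u=0$. Then $\cU\to\cG$ lifts to $\cU\to\cG'$, which is surjective by Nakayama's lemma. Thus \eqref{e:minus} extends flatly to $D'$. Lemma \ref{l:center} gives $D'\subset D$, that is, $t\in t\mm$. This is impossible because $t$ is not a zero-divisor. So $o\neq0$.

The composite $\cW\to\cU\to\cG$ is zero, so the pull-back of $u$ to $\cW_s$ is zero. The map $\cW_s\to\cU_s$ factors as $\cW_s\twoheadrightarrow F\hookrightarrow\cU_s$. Hence $o$ lies in the kernel of $\Ext^1_X(F,G)\to\Ext^1_X(\cW_s,G)$. By \eqref{e:plus} this kernel is $\Hom(G,G)\circ e_+=\CC e_+$.

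(ii) Outside $D$ we have $\cW=\cU$, and the fibers are semistable for both $a_-$ and $a_+$. Over $D$ the fibers of $\cW$ are $a_+$-stable, by (i) and Fact \ref{f:EG}. Let $D_+$ be the inverse image of $P_+$. By \eqref{e:plus} and Lemma \ref{l:center}, $D_+$ contains $D$ and has the same points. It carries a $D_+$-flat quotient $\cW|_{D_+}\to\cF_+$ with fibers $\cF_s$.

Since $e_-\neq0$, \eqref{e:hom} gives $\Hom(\cU_s,\cF_s)=0$ for every $s\in D$. By Lemma \ref{l:hom}, applied over $D_+$, the composite
\[ \cU\overset{t}{\longrightarrow}\cW\longrightarrow\cF_+ \]
is zero. Restricting it to $\cW\subset\cU$, we get $t\cF_+=0$. As $\cF_+$ is flat over $D_+$ with nonzero fibers, $t$ vanishes on $D_+$. Hence $D_+=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:blowup}]
Let $\tM_\pm$ be the blowing-up of $M_\pm$ along $P_\pm$, with exceptional divisor $E_\pm$. Fact \ref{f:EG} (iii) gives an isomorphism $j:\tM_-\setminus E_-\to\tM_+\setminus E_+$. Since $P_-$ lies in the stable locus, a neighborhood of $E_-$ is covered by \'etale morphisms $S\to\tM_-$ such that $S\to M_-$ classifies a family $\cU$. By Proposition \ref{p:key} and the universal property of blowing-up, $\cW$ defines a morphism $S\to\tM_+$. It agrees with $j$ outside $E_-$.

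Two morphisms to a separated scheme are equal if they agree outside an effective Cartier divisor. So these morphisms glue to an extension $\tM_-\to\tM_+$ of $j$. By symmetry $j^{-1}$ extends too, and for the same reason the two extensions are mutually inverse.
\end{proof}

We write $\tM$ for the common blowing-up and put $E^{\ff}=\phi_-^{-1}(P_-^{\ff})=\phi_+^{-1}(P_+^{\ff})$. The points of
\[ Y=P_-^{\ff}\times_TP_+^{\ff} \]
are the tuples $(F,G,[e_-],[e_+])$ with $e_\pm\neq0$. The sequences \eqref{e:minus} and \eqref{e:plus} define the same morphism to $T$, so Proposition \ref{p:key} (i) gives the following.

\begin{cor}\label{c:inc}
The pair $(\phi_-,\phi_+)$ induces a morphism $\iota:E^{\ff}\to Y$, and $e_+\circ e_-=0$ at every point of its image.
\end{cor}

\section{The $\mu$-map and the wall-crossing term}\label{s:mu}

For the rest of the article, $c_1=0$ and $d=4c_2-3\chi(\cO_X)$. Let $\Gamma\subset X$ be a nonsingular curve and $\theta$ a line bundle of degree $g(\Gamma)-1$ on it. For an $S$-flat sheaf $\cE$ on $X_S$ with torsion-free fibers, put
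\[ \delta(\cE)=\bigl(\det R\pi_*(\cE\otimes\theta)\bigr)^{-1}. \]
The complex $R\pi_*(\cE\otimes\theta)$ has rank $c_1(\cE_s)\cdot\Gamma$. We recall the definition of the $\mu$-map from \cite{Li} and \cite[Section 8.1]{HL}. The line bundle $\delta(\cU)$ of the universal quotient descends from the Quot-scheme to $M_\pm$. Its numerical class $\mu_\pm(\Gamma)$ depends linearly on the class of $\Gamma$, and so $\mu_\pm(\alpha)$ is defined for all $\alpha\in\NS(X)$.

Fix $\alpha$, and write $\mu_\pm=\mu_\pm(\alpha)$, $\lambda_f=f\cdot\alpha/2$ and $h_\pm=c_1(\cO_\pm(1))$.

\begin{lem}\label{l:mu}
\textup{(i)} On $\tM$ we have $\mu_+-\mu_-=-\sum_{\ff\in A^+(a)}\lambda_fE^{\ff}$.

\textup{(ii)} On $Y$ we have $\mu_+-\mu_-=\lambda_f(h_-+h_+)$.
\end{lem}

\begin{proof}
By linearity we may take $\alpha=\Gamma$.

(i) The two line bundles are identified outside the exceptional divisor. We claim that this identification extends to an isomorphism after the stated twist. This can be checked \'etale locally, in the setting of Section \ref{s:elem}. There the cone of $R\pi_*(\cW\otimes\theta)\to R\pi_*(\cU\otimes\theta)$ is $R\pi_*(\cG\otimes\theta)$. Locally this is a finite complex of free $\cO_D$-modules, of rank $-\lambda_f$. The determinant of $\cO_D$ on $S$ is $\cO(D)$, with its usual trivialization outside $D$. Hence $\delta(\cU)=\delta(\cW)(\lambda_fD)$, as claimed.

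(ii) Let $\beta$ be the class of $\delta(\cF_0)\otimes\delta(\cG_0)$ on $T$. By \eqref{e:univ}, $\mu_-=\beta-\lambda_fh_-$ on $P_-^{\ff}$ and $\mu_+=\beta+\lambda_fh_+$ on $P_+^{\ff}$.
\end{proof}

Write $[Z]_d$ for the $d$-dimensional part of the fundamental cycle of a scheme $Z$.

\begin{defn}
We put $\gamma_{H_\pm}(\alpha)=\int_{[M_{H_\pm}]_d}\mu(\alpha)^d$. For $\ff\in A^+(a)$ we put
\begin{equation}\label{e:C}
C(c_2,\ff)(\alpha)=-\lambda_f\int_{E^{\ff}\cdot[\tM]_d}\ \sum_{k=0}^{d-1}\mu_-^k\,\mu_+^{d-1-k}.
\end{equation}
\end{defn}

In \cite[Section 6]{Y1}, $c_2$ is taken so large that the moduli schemes have dimension $d$. The integrals above are then the usual intersection numbers on $M_{H_\pm}$ and $E^{\ff}$. So $\gamma_{H_\pm}$ and $C(c_2,\ff)$ are the symmetric $d$-linear forms of \cite{Y1}, written as polynomials.

If $\dim P_\pm<d$, then $\phi_{\pm*}[\tM]_d=[M_\pm]_d$. When this holds at every miniwall, Lemma \ref{l:mu} (i) and the factorization of $\mu_+^d-\mu_-^d$ give
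\begin{equation}\label{e:sum}
\gamma_{H_+}-\gamma_{H_-}=\sum_{\ff\in A^+(W)}C(c_2,\ff).
\end{equation}

\section{Cycles on a relative hyperplane}\label{s:hyper}

In the next lemma the base may be singular and the sheaf need not be locally free. This is why no hypothesis on the dimensions of the Ext groups will be needed.

\begin{lem}\label{l:lef}
Let $\cA$ be a coherent sheaf on a scheme $B$, let $Y=\PP(\cA)$, and let $Q\subset Y$ be the zero locus of a section $\sigma$ of $\cO(1)$. Let $Y_0$ be the union of those fibers of $Y\to B$ which are contained in $Q$. If $k>\dim Y_0$, then every $k$-cycle supported on $Q$ is equal in $A_k(Y)$ to $c_1(\cO(1))\cap\zeta$ for some $\zeta\in A_{k+1}(Y)$.
\end{lem}

\begin{proof}
Intersection with the pseudo-divisor $(\cO(1),Q,\sigma)$ is a homomorphism $A_{k+1}(Y)\to A_k(Q)$, $\zeta\mapsto Q\cdot\zeta$. It refines $c_1(\cO(1))\cap{}$, and commutes with open restriction and proper push-forward \cite[Sections 2.3--2.5]{Fu}. We prove that it is surjective, by Noetherian induction on $B$.

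We may assume that $B$ is reduced. Choose a nonempty open subset $B^\circ$ on which $\cA$ is free and the linear form $\sigma$ is either zero or a member of a basis. Let $Y^\circ$ and $Q^\circ$ be the parts of $Y$ and $Q$ over $B^\circ$. In the first case $Q^\circ\subset Y_0$, so $A_k(Q^\circ)=0$. In the second case $Q^\circ=B^\circ\times\PP^{r-1}\subset B^\circ\times\PP^r=Y^\circ$. By \cite[Theorem 3.3]{Fu}, $A_k(Q^\circ)$ is then generated by classes
\[ [V\times\PP^i]=Q\cdot[V\times\PP^{i+1}],\qquad V\subset B^\circ,\quad i<r. \]
In both cases the map is surjective over $B^\circ$.

Now let $z\in A_k(Q)$. Taking closures of cycles, we find $\zeta\in A_{k+1}(Y)$ such that $z-Q\cdot\zeta$ vanishes on $Q^\circ$. By the localization sequence, $z-Q\cdot\zeta$ comes from the part of $Q$ over $B\setminus B^\circ$, to which the inductive hypothesis applies.
\end{proof}

\section{The incidence locus and the vanishing of $C(c_2,\ff)$}\label{s:vanish}

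Fix a nonzero $\kappa\in H^0(K_X)$. Its divisor $\cK$ may be empty, singular or nonreduced. Assume that $W$ meets the compact set $\cS$. Below, $O(\sqrt{c_2})$ denotes a quantity whose absolute value is at most $\sqrt{c_2}$ times a constant depending only on $X$, $\kappa$ and $\cS$. Put
\[ \ell=m+n=c_2+f^2/4\leq c_2 . \]

Pull the two extension classes \eqref{e:univ} back to $X_Y$, compose them, take the trace and multiply by $\kappa$. The K\"unneth component of the result along $H^2(K_X)=\CC$ is a section $\sigma$ of $\cO_-(1)\otimes\cO_+(1)$ on $Y$. Its value at $(F,G,[e_-],[e_+])$ is $\kappa\cdot\tr(e_+\circ e_-)$. By Corollary \ref{c:inc}, its zero locus $Q$ contains $\iota(E^{\ff})$.

Since $\tr(e_+\circ e_-)=-\tr(e_-\circ e_+)$, the pair $(Y,Q)$ is unchanged when the roles of $F$ and $G$ are exchanged. In studying this pair we may therefore assume that $n\leq m$, so that $n\leq c_2/2$. We regard $Y$ as $\PP(\cA_+\otimes\cO_-(1))$ over $B=P_-^{\ff}$, with tautological class $h_-+h_+$. The value of $\sigma$ is the Serre pairing of $e_+$ with $\kappa e_-\in\Ext^1(G,F\otimes K_X)$. Hence the set $Y_0$ of Lemma \ref{l:lef} is
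\[ Y_0=\bigl\{(F,G,[e_-],[e_+])\in Y\bigm|\kappa e_-=0\bigr\}. \]

\begin{lem}\label{l:dim}
\textup{(i)} $\dim P_\pm^{\ff}\leq3c_2+O(\sqrt{c_2})$.

\textup{(ii)} $\dim Y_0\leq\frac72c_2+O(\sqrt{c_2})$.
\end{lem}

\begin{proof}
(i) Fix a norm on $\Num(X)\otimes\mathbb R$. The unit vectors orthogonal to some element of $\cS$ form a compact set, on which $-x^2$ is positive by the Hodge index theorem. Since $-f^2\leq4c_2$, it follows that $\|f\|=O(\sqrt{c_2})$.

Let $F=L\otimes I_{Z_1}$ and $G=L^{-1}\otimes I_{Z_2}$, and put $\Lambda_\pm=(K_X\otimes L^{\pm2})|_{\cK}$. The sheaf $\cO_{\cK}$ has a fixed filtration whose quotients are line bundles on integral curves, and a line bundle of degree $e$ on an integral curve has $h^0\leq|e|+1$. Therefore
\begin{equation}\label{e:curve}
h^0(\Lambda_\pm)=O(\sqrt{c_2}).
\end{equation}
Serre duality and $H^0(L^{-2})=0$ give
\[ \ext^2(G,F)\leq h^0(K_X\otimes L^{-2})\leq h^0(\Lambda_-), \]
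and similarly $\ext^2(F,G)\leq h^0(\Lambda_+)$. By the Riemann--Roch theorem, $\chi(G,F)$ and $\chi(F,G)$ are $\chi(\cO_X)+(f^2\mp f\cdot K_X)/2-\ell$. Using \eqref{e:hom} and $-f^2/2=2(c_2-\ell)$, we get
\begin{equation}\label{e:ext}
\ext^1(G,F),\ \ext^1(F,G)\ \leq\ 2c_2-\ell+O(\sqrt{c_2}).
\end{equation}
Since $\dim T=2\ell+q(X)$ and $\ell\leq c_2$, this proves (i).

(ii) Let $Z_i'$ be the union of the connected components of $Z_i$ supported on $\cK$. Let $m'$ and $n'$ be the lengths of $Z_1'$ and $Z_2'$. By Brian\c{c}on's theorem \cite{Br}, the subschemes of length $j\geq1$ supported at a given point of $X$ form a family of dimension $j-1$. If the point moves on $\cK$, the dimension is $j$ rather than $2j$. So the stratum of $T$ with given $(m',n')$ has dimension at most
\begin{equation}\label{e:stratum}
2\ell-m'-n'+q(X).
\end{equation}

Next we bound the kernel of $\kappa:\Ext^1(G,F)\to\Ext^1(G,F\otimes K_X)$. It is a quotient of
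\[ \Hom\bigl(G,(F\otimes K_X)|_{\cK}\bigr)=\Hom(I_{Z_2'},I_{Z_1'}\otimes\Lambda_+). \]
The kernel of $I_{Z_1'}\otimes\Lambda_+\to\Lambda_+$ is $\Tor_1(\cO_{Z_1'},\Lambda_+)$. The resolution $L^2\to K_X\otimes L^2$ of $\Lambda_+$ shows that this sheaf embeds in $\cO_{Z_1'}$, and also that $\ext^1(\Lambda_+,\cO_{Z_2'})\leq n'$. By the sequence $0\to I_{Z_2'}\to\cO_X\to\cO_{Z_2'}\to0$ and Serre duality,
\begin{align*}
\hom(I_{Z_2'},\Lambda_+)&\leq h^0(\Lambda_+)+\ext^1(\cO_{Z_2'},\Lambda_+)\leq h^0(\Lambda_+)+n',\\
\hom(I_{Z_2'},\cO_{Z_1'})&\leq\chi(I_{Z_2'},\cO_{Z_1'})+\ext^1(I_{Z_2'},\cO_{Z_1'})\\
&=m'+\hom(\cO_{Z_1'},\cO_{Z_2'})\leq m'+n'.
\end{align*}
Adding these and using \eqref{e:curve}, we obtain
\begin{equation}\label{e:ker}
\dim\Ker\kappa\leq m'+2n'+O(\sqrt{c_2}).
\end{equation}

For a point of $Y_0$, the choices of $(F,G)$, $e_-$ and $e_+$ are bounded by \eqref{e:stratum}, \eqref{e:ker} and \eqref{e:ext} respectively. So the part of $Y_0$ over our stratum has dimension at most
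\[ (2\ell-m'-n')+(m'+2n')+(2c_2-\ell)+O(\sqrt{c_2})=2c_2+\ell+n'+O(\sqrt{c_2}). \]
Finally, $\ell\leq c_2$ and $n'\leq n\leq c_2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vanish}]
Recall that $d=4c_2-3\chi(\cO_X)$. By Lemma \ref{l:dim} there is a constant $d_0(\cS)$, independent of $W$ and $\ff$, such that
\[ \dim P_\pm^{\ff}<d\quad\text{and}\quad\dim Y_0<d-1\qquad\text{for }c_2\geq d_0(\cS). \]
The $(d-1)$-cycle $z=\iota_*(E^{\ff}\cdot[\tM]_d)$ is supported on $Q$. By Lemma \ref{l:lef}, $z=(h_-+h_+)\cap\zeta$ for some $\zeta\in A_d(Y)$. Now \eqref{e:C} and Lemma \ref{l:mu} (ii) give
\[ C(c_2,\ff)(\alpha)=-\int_\zeta\lambda_f(h_-+h_+)\sum_{k=0}^{d-1}\mu_-^k\mu_+^{d-1-k}=\int_\zeta\mu_-^d-\int_\zeta\mu_+^d . \]
The class $\mu_\pm$ is pulled back from $P_\pm^{\ff}$, whose dimension is less than $d$. So both integrals are zero, and $C(c_2,\ff)=0$. The same dimension bound allows us to apply \eqref{e:sum}, which gives $\gamma_{H_+}=\gamma_{H_-}$.
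\end{proof}

\end{document}
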